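\documentclass[reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Liouville Theorem for Compressible NS]{A Short Proof of the Li--Yu
Liouville Theorem for the Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Yu showed that a smooth stationary solution of the compressible
Navier-Stokes equations on $\R^d$ with bounded density is trivial if
$d\geqslant 4$ and $v\in\dot H^1$, or if $d=2,3$, $\nabla v\in L^2$ and
$v\in L^{\frac{3d}{d-1}}$. We derive their theorem from one pointwise
identity, obtained by multiplying the $i$-th momentum equation by
$\sin(\eps v_i)/\eps$. A single majorant controls the whole flux in this
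identity, and all dimensions are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns steady barotropic flows of a viscous gas filling $\R^d$,
$d\geqslant 2$. The density $\rho\geqslant 0$, the velocity $v$ and the
pressure $P$ obey
\begin{align}
  \nabla\cdot(\rho v)&=0, \label{eq:mass}\\
  \nabla\cdot(\rho v\otimes v)+\nabla P
   &=\mu\Delta v+(\mu+\lambda)\nabla(\nabla\cdot v), \label{eq:mom}\\
  P&=A\rho^\gamma, \label{eq:law}
\end{align}
with constants $\mu>0$, $2\mu+\lambda>0$, $A>0$ and $\gamma>1$. General
references are \cite{Lions,NS}.

The energy balance explains why a solution that decays fast enough is at rest.
The $i$-th component of the right side of \eqref{eq:mom} equals
$\sum_j\partial_jS_{ij}$, where
\begin{equation}\label{eq:S}
  S_{ij}:=\mu(\partial_jv_i-\partial_iv_j)
   +(2\mu+\lambda)(\nabla\cdot v)\,\delta_{ij}.
\end{equation}
With this choice of $S$ the dissipation is a sum of squares:
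\begin{equation}\label{eq:D}
  D:=\sum_{i,j}S_{ij}\,\partial_jv_i
   =\mu\sum_{i<j}(\partial_jv_i-\partial_iv_j)^2
   +(2\mu+\lambda)(\nabla\cdot v)^2 .
\end{equation}
Multiplying \eqref{eq:mom} by $v$ and using \eqref{eq:mass}, one finds
\begin{equation}\label{eq:energy}
  D=\nabla\cdot\Bigl(S^{\top}v-\frac12\rho|v|^2v
     -\frac{\gamma}{\gamma-1}Pv\Bigr).
\end{equation}
If $v$ has compact support, then $\int D\dd x=0$, so $v$ is free of curl and
divergence, and therefore zero. For general $v$ there are two obstacles to
discarding the flux at infinity. The pressure need not decay, and in high
dimensions the Dirichlet integral does not control $|v|^3$ where $v$ is large.

Chae \cite{Chae} proved that the solution is trivial when $\rho\in L^\infty$,
$\nabla v\in L^2$ and $v\in L^{\frac d{d-1}}$, with the further condition
$v\in L^{\frac{3d}{d-1}}$ if $d\geqslant 7$. Li and Yu overcame both obstacles
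and obtained the following result, which is the main theorem of \cite{LY}.

\begin{theorem}[Li--Yu]\label{thm:main}
Let $(\rho,v)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:law} with
$\rho\in L^\infty(\R^d)$. Assume that
\begin{align}
  &v\in\dot H^1(\R^d) &&\text{if } d\geqslant 4, \label{eq:high}\\
  &\nabla v\in L^2(\R^d),\quad v\in L^{\frac{3d}{d-1}}(\R^d)
     &&\text{if } d=2,3. \label{eq:low}
\end{align}
Then $v\equiv 0$ and $\rho$ is constant.
\end{theorem}

Later work has concentrated on three dimensions. Zhong \cite{Zhong} and Li and
Niu \cite{LN} gave variants in Lorentz spaces; the latter paper takes its
pressure estimate from \cite{LY}. Cho, Feireisl and Yang \cite{CFY} treated
weak solutions under other hypotheses, such as finite mass or finite energy.
The preprint of Jiu, Tan and Yan \cite{JTY} addresses the removal of the
condition on $\nabla v$, by means of a Bogovskii corrector and a Caccioppoli
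iteration. The original argument is the only proof of Theorem \ref{thm:main}
in all dimensions that we know of. Our purpose is to give a simpler one.

\begin{remark}\label{rem:q}
As in \cite{LY}, $\dot H^1$ is the completion of $C_c^\infty$ in the norm
$\|\nabla f\|_2$. By Sobolev's inequality it is contained in
$L^{\frac{2d}{d-2}}$ for $d\geqslant3$. Since
$\frac{2d}{d-2}\leqslant\frac{3d}{d-1}$ exactly when $d\geqslant4$, the
hypotheses \eqref{eq:high}--\eqref{eq:low} give, in every dimension,
\begin{equation}\label{eq:hyp}
  \nabla v\in L^2,\quad v\in L^q,\qquad\text{where}\quad
  \frac1q:=\max\Bigl\{\frac1{3r},\ \frac1r-\frac12\Bigr\},\quad
  r:=\frac d{d-1}.
\end{equation}
Note that $1<r\leqslant2<q<\infty$. We use the hypotheses on $v$ only in this
form and never distinguish dimensions again.
\end{remark}

\begin{remark}
Li and Yu test \eqref{eq:mom} with $v\,\phi(|v|^2/R)\,\psi(x/R_1)$, where
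$\phi$ and $\psi$ are cut-off functions. After integration by parts this
leaves nine integrals, which are estimated separately, several of them
dimension by dimension. We instead replace \eqref{eq:energy} by an exact
identity
\[
  D=\nabla\cdot X_\eps+E_\eps .
\]
It uses a bounded multiplier in the momentum equation, while the work of the
pressure is written as a divergence, without truncation, by means of
\eqref{eq:mass}. One integrability statement (Lemma \ref{lem:holder}) then
shows both that $\nabla\cdot X_\eps$ has integral zero and that $E_\eps\to0$
in $L^1$.
\end{remark}

\begin{remark}
We keep two ideas of \cite{LY}: recovering the decay of $P$, up to a constant,
from the momentum equation, and suppressing large velocities in the
multiplier. Lemma \ref{lem:pressure} is a version of their pressure lemma with
a shorter proof. The other devices are classical. The function $\Pi$ below is
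the usual relative pressure potential (see \cite{Lions,NS}); the potential
relative to vacuum is applied to Liouville theorems in \cite{CFY}. Composing
the unknown with a bounded function is standard in the presence of a
divergence free drift (cf.\ \cite{DL,Zhikov}). Lemma \ref{lem:flux} is the
cut-off argument behind Galdi's $L^{9/2}$ criterion
\cite[Theorem X.9.5]{Galdi}. Our contribution is to combine these in the
identity \eqref{eq:key} and the bound \eqref{eq:X}.
\end{remark}

\begin{remark}
The proof needs only $\rho\in C^1$ and $v\in C^2$. Vacuum requires no special
care, because we differentiate $\rho^\gamma$ but never $\rho^{\gamma-1}$. By
\eqref{eq:D}, neither does the case $\mu+\lambda<0$.
\end{remark}

Section \ref{sec:lemmas} contains three short lemmas, and Section
\ref{sec:proof} the proof of Theorem \ref{thm:main}.

\subsubsection*{Notations}
\begin{itemize}
\item Function spaces and integrals are over $\R^d$ unless another domain is
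shown, and $\|\cdot\|_a$ is the norm of $L^a$. The space $L^a+L^b$ consists of
all sums $f+g$ with $f\in L^a$ and $g\in L^b$.
\item For a matrix field $F$ and a vector field $u$ we write
$(\nabla\cdot F)_i=\sum_j\partial_jF_{ij}$ and
$(F^\top u)_j=\sum_iF_{ij}u_i$.
\item We write $f\lesssim g$ when $f\leqslant Cg$ with $C$ depending only on
$d,\mu,\lambda,A,\gamma$ and $\|\rho\|_\infty$.
\end{itemize}

\section{Three Integrability Lemmas}\label{sec:lemmas}

We use the basic facts about harmonic functions (Weyl's lemma, the mean value
property and Liouville's theorem), and the boundedness of the Riesz transforms
$\mathcal R_j$ on $L^a$ for $1<a<\infty$ \cite[Chapters II--III]{Stein}.

\begin{lemma}\label{lem:pressure}
Let $0\leqslant P\in L^\infty$ satisfy $\nabla P=\nabla\cdot F$, where
$F\in L^a+L^b$ and $1<a,b<\infty$. Then $P-c\in L^a+L^b$ for some constant
$c\in[0,\|P\|_\infty]$.
\end{lemma}

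\begin{proof}
The function $p=-\sum_{i,j}\mathcal R_i\mathcal R_jF_{ij}$ lies in $L^a+L^b$,
and $\Delta p=\sum_{i,j}\partial_i\partial_jF_{ij}=\Delta P$ as distributions.
Thus $P-p$ is harmonic. Its averages over unit balls are uniformly bounded, so
it is bounded, and hence equal to a constant $c$. By H\"older's inequality the
average of $p$ over $\{|x|<R\}$ tends to $0$ as $R\to\infty$. So $c$ is a
limit of averages of $P$, and $0\leqslant c\leqslant\|P\|_\infty$.
\end{proof}

The next lemma explains the role of the exponent $r=\frac{d}{d-1}$.

\begin{lemma}\label{lem:flux}
If $X\in L^r$ is a $C^1$ vector field and $\nabla\cdot X\in L^1$, then
$\int\nabla\cdot X\dd x=0$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty$ equal to $1$ on the unit ball. Integration by parts
and H\"older's inequality give
\[
  \Bigl|\int\psi(x/R)\,\nabla\cdot X\dd x\Bigr|
  \leqslant\|\nabla\psi\|_d\,\|X\|_{L^r(|x|\geqslant R)} .
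\]
Now let $R\to\infty$.
\end{proof}

The last lemma is the only place where the exact value of $q$ matters.

\begin{lemma}\label{lem:holder}
Let $v\in L^q$ with $q$ as in \eqref{eq:hyp}, and put $m:=\min\{|v|,1\}$. Then
$mf\in L^r$ for every $f\in L^2+L^{q/2}$.
\end{lemma}

\begin{proof}
We have $m\in L^t$ whenever $0\leqslant\frac1t\leqslant\frac1q$. By H\"older's
inequality it is therefore enough that
\[
  0\leqslant\frac1r-\frac12\leqslant\frac1q
  \qquad\text{and}\qquad
  0\leqslant\frac1r-\frac2q\leqslant\frac1q .
\]
The upper bounds are immediate from the definition of $q$. The lower bounds
hold because $r\leqslant2$ and because both entries of the maximum in
\eqref{eq:hyp} are at most $\frac1{2r}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Normalizing the pressure}

Equation \eqref{eq:mom} says that $\nabla P=\nabla\cdot(S-\rho v\otimes v)$,
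where $S\in L^2$ and $\rho v\otimes v\in L^{q/2}$. Writing the constant of
Lemma \ref{lem:pressure} as $A\bar\rho^{\,\gamma}$ with $\bar\rho\geqslant0$,
we get
\begin{equation}\label{eq:p}
  p:=A(\rho^\gamma-\bar\rho^{\,\gamma})\in L^2+L^{q/2},
  \qquad |p|\lesssim1 .
\end{equation}
Set
\[
  \Pi:=\frac{p-\gamma A\bar\rho^{\,\gamma-1}(\rho-\bar\rho)}{\gamma-1}.
\]
Since $\gamma>1$, both $p$ and $\Pi$ are $C^1$. By \eqref{eq:mass},
\[
  \nabla\cdot(pv)=(p-\gamma A\rho^\gamma)\,\nabla\cdot v,\qquad
  \nabla\cdot\bigl((\rho-\bar\rho)v\bigr)=-\bar\rho\,\nabla\cdot v .
\]
Also $A\bar\rho^{\,\gamma-1}|\rho-\bar\rho|\leqslant|p|$. This is trivial if
$\bar\rho=0$, and otherwise it is the inequality $|t-1|\leqslant|t^\gamma-1|$
for $t=\rho/\bar\rho\geqslant0$. It follows that
\begin{equation}\label{eq:Pi}
  \nabla\cdot(\Pi v)=-p\,\nabla\cdot v,\qquad |\Pi|\lesssim|p| .
\end{equation}

\subsection{Choice of the multiplier}

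For $0<\eps\leqslant1$ we replace $v_i$ and $\frac12|v|^2$ by the bounded
functions
\[
  u_i:=\frac{\sin(\eps v_i)}{\eps},\qquad
  K:=\sum_i\frac{1-\cos(\eps v_i)}{\eps^2},
\]
which satisfy $\nabla K=\sum_iu_i\nabla v_i$. Let
$T_{ij}:=S_{ij}-p\,\delta_{ij}$. In view of \eqref{eq:mass}, the momentum
equation reads $\rho v\cdot\nabla v_i=\sum_j\partial_jT_{ij}$. Multiplying by
$u_i$, summing over $i$ and using \eqref{eq:mass} again, we obtain
\[
  \nabla\cdot(\rho Kv)
  =\nabla\cdot(T^\top u)-\sum_{i,j}\cos(\eps v_i)\,T_{ij}\,\partial_jv_i .
\]
On the other hand, \eqref{eq:D} and \eqref{eq:Pi} give
\[
  D+\nabla\cdot(\Pi v)=\sum_{i,j}T_{ij}\,\partial_jv_i .
\]
The sum of these two equations is
\begin{equation}\label{eq:key}
  D=\nabla\cdot X_\eps+E_\eps,
\end{equation}
where the $C^1$ field $X_\eps$ and the remainder $E_\eps$ are
\[
  X_\eps:=T^\top u-\rho Kv-\Pi v,\qquad
  E_\eps:=\sum_{i,j}\bigl(1-\cos(\eps v_i)\bigr)T_{ij}\,\partial_jv_i .
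\]

\subsection{End of the proof}

With $m=\min\{|v|,1\}$ we have
\[
  |u_i|\leqslant\eps^{-1}m,\qquad
  0\leqslant1-\cos(\eps v_i)\leqslant2m^2\leqslant 2m|v|,\qquad
  |v|\leqslant m+m|v|^2 .
\]
Apply these three bounds to the three terms of $X_\eps$ respectively. Since
$|T|\lesssim|\nabla v|+|p|$ and $|\Pi|\lesssim|p|\lesssim1$, the result is
\begin{equation}\label{eq:X}
  |X_\eps|\lesssim\eps^{-2}\,m\bigl(|\nabla v|+|p|+|v|^2\bigr).
\end{equation}
The function in parentheses belongs to $L^2+L^{q/2}$ by \eqref{eq:hyp} and
\eqref{eq:p}. By Lemma \ref{lem:holder}, the right side of \eqref{eq:X} is
therefore in $L^r$. In particular $mp\in L^r\cap L^\infty\subset L^2$, so
that, uniformly in $\eps$,
\begin{equation}\label{eq:E}
  D+|E_\eps|\lesssim|\nabla v|^2+m|p|\,|\nabla v|\in L^1 .
\end{equation}
Thus $X_\eps\in L^r$ and $\nabla\cdot X_\eps=D-E_\eps\in L^1$, and Lemma
\ref{lem:flux} yields
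\[
  \int D\dd x=\int E_\eps\dd x .
\]
As $\eps\to0$ we have $E_\eps\to0$ pointwise, so $\int D\dd x=0$ by
\eqref{eq:E} and dominated convergence.

By \eqref{eq:D}, this forces $\partial_jv_i=\partial_iv_j$ and
$\nabla\cdot v=0$. Hence $\Delta v=\nabla(\nabla\cdot v)=0$. A harmonic
function in $L^q$ vanishes, by the mean value property on large balls, so
$v\equiv0$. Finally \eqref{eq:mom} gives $\nabla P=0$, and $\rho$ is constant
by \eqref{eq:law}. \qed

\begin{thebibliography}{99}

\bibitem{Chae} D. Chae, \emph{Remarks on the Liouville type results for the
compressible Navier-Stokes equations in $\R^N$}, Nonlinearity \textbf{25}
(2012), 1345--1349.

\bibitem{CFY} Y. Cho, E. Feireisl and M. Yang, \emph{Liouville-type theorems
for steady solutions of the barotropic Navier--Stokes system},
arXiv:2412.17585.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential
equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98}
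(1989), 511--547.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory
of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer,
New York, 2011.

\bibitem{JTY} Q. Jiu, J. Tan and Z. Yan, \emph{On Liouville type theorems for
the 3D steady isentropic Navier-Stokes system without D-condition},
arXiv:2601.02791.

\bibitem{LY} D. Li and X. Yu, \emph{On some Liouville type theorems for the
compressible Navier-Stokes equations}, Discrete Contin. Dyn. Syst. \textbf{34}
(2014), 4719--4733; arXiv:1209.3718.

\bibitem{LN} Z. Li and P. Niu, \emph{Notes on Liouville type theorems for the
stationary compressible Navier-Stokes equations}, Appl. Math. Lett.
\textbf{114} (2021), 106908; arXiv:2009.04150.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{NS} A. Novotn\'y and I. Stra\v{s}kraba, \emph{Introduction to the
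Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Zhikov} V. V. Zhikov, \emph{Remarks on the uniqueness of a solution
of the Dirichlet problem for second-order elliptic equations with lower-order
terms}, Funct. Anal. Appl. \textbf{38} (2004), 173--183.

\bibitem{Zhong} X. Zhong, \emph{A Liouville theorem for the compressible
Navier-Stokes equations}, Math. Methods Appl. Sci. \textbf{41} (2018).

\end{thebibliography}

\end{document}
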